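\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\CF}{\mathcal{CF}}
\newcommand{\DNC}{\mathcal{DNC}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\cs}{2^{\N}}
\newcommand{\str}{2^{<\N}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\dom}{\mathrm{dom}}

\title{Short proofs for deep $\Pi^0_1$ classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

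\begin{abstract}
A $\Pi^0_1$ class is \emph{deep} if the probability of generating the first $n$ bits of one of its members tends to~$0$ effectively in $n$. Bienvenu and Porter showed that six natural families of classes are deep, and that every member of a deep class has infinite mutual information with Chaitin's $\Omega$. We give shorter, self-contained proofs of these results.

All six families are handled by one elementary lemma. Its main consequence is a probabilistic form of Chaitin's incompleteness theorem: a random procedure has probability $O(2^{-k})$ of listing only true lower bounds on Kolmogorov complexity, with a given bound $\K(w)\geq k$ among them. Four of the families then reduce to counting. Our proof of the mutual information theorem uses neither Solovay completeness nor the symmetry of information, and it improves the bound $n-O(\log n)$ to $n-O(1)$.
\end{abstract}

\maketitle

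\tableofcontents

\section{Introduction}

Some problems without computable solutions are easily solved by tossing a coin, and producing an incompressible string is one of them. For other problems the coin is of no help. Jockusch and Soare \cite{JS72} showed that a probabilistic algorithm has probability zero of producing a consistent completion of Peano arithmetic ($\PA$). The arguments of Levin \cite{Levin13} and Stephan \cite{Stephan06} show more: the probability of producing a long initial segment of a completion tends to zero at a computable rate. Bienvenu and Porter \cite{BP16} gave the name \emph{deep} to the $\Pi^0_1$ classes with this property.

We reprove the main results of \cite{BP16} on such classes, which we take to be the following.
\begin{itemize}
\item[(A)] Six families of classes are deep: completions of $\PA$, shift-complex sequences, slowly growing diagonally non-computable functions, sequences of large sets of complex strings, compression functions, and certain martingales \cite[Section~7]{BP16}.
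\item[(B)] Every member of a deep class has infinite mutual information with $\Omega$, and the information grows at a specified rate along initial segments \cite[Theorem~9.1]{BP16}.
\end{itemize}
It is also shown in \cite[Theorem~5.3]{BP16} that difference random sequences compute no member of a deep class. That proof is a direct check of the definitions, and we do not revisit it. The work behind its applications lies in~(A).

The original proof of (A) consists of four stage-by-stage constructions, each of which removes nodes from a tree and comes with its own cost analysis. The other two families are reached by Medvedev reductions. The construction for shift-complex sequences also relies on a combinatorial lemma of Rumyantsev \cite{Rum11}, which is quoted there without proof. We use a single construction, Lemma~\ref{lem:threshold}, and need neither the reductions nor Rumyantsev's lemma. The key step is Proposition~\ref{prop:chaitin}, which bounds the probability of asserting \emph{one} lower bound on complexity while asserting nothing false. Depth follows by summing this bound over suitable sets of strings.

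The original proof of (B) combines all levels of the tree into an auxiliary left-c.e.\ real, approximates that real by the Solovay completeness of $\Omega$, and applies the symmetry of information. We replace the approximation by two searches at a single level and write down the required semi-measure on pairs. The logarithmic error term then disappears.

Several of the ideas are borrowed. Lemma~\ref{lem:threshold} is an abstract form of the diagonalization in Levin's proof of \cite[Theorem~1]{Levin13}. For $\PA$ our argument is essentially his, and we claim no simplification in that case. Proposition~\ref{prop:chaitin} combines this diagonalization with the argument of Chaitin's incompleteness theorem \cite{Chaitin74}. We know of no earlier statement of it. Related limits on producing many complex strings appear in the Epstein--Levin theorem (see \cite{Levin16}) and in work of Epstein \cite{Epstein20} and of Barmpalias and Zhang \cite{BZ24}. For shift-complex sequences we keep Rumyantsev's idea of using block lengths so far apart that the set of blocks at one length is cheap to specify at the next. In (B), the plan of rescaling the universal semi-measure on a small set computed from $\Omega$ comes from \cite{Levin13,BP16}. Our first search is Chaitin's \cite{Chaitin75}, and our second is used, for computable time bounds, in \cite[Theorem~9]{BP24}.

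Section~\ref{sec:background} collects the textbook facts that we need. Section~\ref{sec:threshold} contains the lemma and its two consequences. We prove (A) in Section~\ref{sec:examples}. Section~\ref{sec:info}, which depends only on Section~\ref{sec:background}, proves~(B).

\section{Background}\label{sec:background}

\subsection{Notation}

We write $\str$ for the set of binary strings, $\Lambda$ for the empty string, $\cs$ for the set of infinite binary sequences, and $X\uh n$ for the first $n$ bits of $X$. Finite objects are identified with strings or natural numbers as convenient, and $(\phi_e)_{e\in\N}$ is a standard enumeration of the partial computable functions. Logarithms are binary. The notation $a\leq^\times b$ means $a=O(b)$, and $a=^\times b$ means that this holds in both directions.

The \emph{canonical tree} $T$ of a $\Pi^0_1$ class $\C\subseteq\cs$ consists of the prefixes of members of $\C$. By compactness $T$ is co-c.e., so it is the intersection of a decreasing sequence of uniformly decidable sets $T[s]$. The sets of strings of length $N$ in $T$ and in $T[s]$ are denoted $T_N$ and $T_N[s]$.

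\subsection{Semi-measures and complexity}

A \emph{discrete semi-measure} is a non-negative function on $\str$ with sum at most $1$. A \emph{continuous semi-measure} is a non-negative function $\rho$ on $\str$ with $\rho(\Lambda)=1$ and $\rho(\sigma)\geq\rho(\sigma0)+\rho(\sigma1)$. For either kind, the \emph{weight} $\rho(S)$ of a set of strings is $\sum_{\sigma\in S}\rho(\sigma)$. A function is \emph{left-c.e.}\ if its values can be computably approximated from below, uniformly in the argument.

Fix any universal prefix-free machine $U$, let $\K$ be the associated complexity, and put
\[
\m(\sigma)=\sum_{U(p)=\sigma}2^{-|p|},\qquad \Omega=\sum_{\sigma}\m(\sigma).
\]
Counting only programs of length at most $s$ that halt within $s$ steps gives approximations $\m[s]$ and $\Omega[s]$. Each $\m[s]$ is rational-valued, with finite support computable from $s$. We use the following standard facts (see \cite{DH10}).
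\begin{itemize}
\item Every left-c.e.\ discrete semi-measure is $\leq^\times\m$, and $\K=-\log\m+O(1)$. The same holds for the versions $\m^X$ and $\K^X$ with an oracle $X$.
\item There is a left-c.e.\ continuous semi-measure $\M$ such that every left-c.e.\ continuous semi-measure is $\leq^\times\M$.
\item The real $\Omega$ is irrational. We identify it with its binary expansion.
\end{itemize}

\subsection{Depth}

An \emph{order function} is a non-decreasing unbounded function from $\N$ to $\N$.

\begin{definition}[Bienvenu, Porter \cite{BP16}]
A $\Pi^0_1$ class with canonical tree $T$ is \emph{deep} if some computable order function $h$ satisfies $\M(T_N)\leq 2^{-h(N)}$ for all $N$.
\end{definition}

Since $\M(T_N)$ is non-increasing and at most $1$, this says that $\M(T_N)$ tends to $0$ effectively. It is easier to work with $\m$. The translation is observed in \cite[Remark~4.3]{BP16}, and we include a proof.

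\begin{lemma}\label{lem:discrete}
A $\Pi^0_1$ class with canonical tree $T$ is deep if and only if $\m(T_{f(n)})\leq^\times 2^{-n}$ for some computable function $f$.
\end{lemma}

\begin{proof}
The function $\sigma\mapsto\sum_{\tau\succeq\sigma}\m(\tau)$, with its value at $\Lambda$ raised to $1$, is a left-c.e.\ continuous semi-measure. So $\m\leq^\times\M$, which gives the forward direction. Conversely, $\M$ has weight at most $1$ at each length, so
\[
\sigma\mapsto\sum_{n\geq1:\ f(n)=|\sigma|}\frac{\M(\sigma)}{2n^2}
\]
is a left-c.e.\ discrete semi-measure. Hence $\M(T_{f(n)})\leq^\times n^2\,\m(T_{f(n)})\leq^\times n^22^{-n}$ for $n\geq1$.
\end{proof}

\section{A threshold lemma}\label{sec:threshold}

We are given sets of strings $E_{x,v}$, and for each $x$ we may discard one of them. The rule is to discard a set as soon as the weight remaining in it passes a threshold $p_x$.

\begin{lemma}\label{lem:threshold}
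Let $(E_{x,v})_{x,v\in\N}$ be uniformly decidable sets of strings, and let $(p_x)_{x\in\N}$ be a computable sequence of positive rationals. From indices for these we can compute an index for a partial computable function $\psi$ with the following properties, where $R=\str\setminus\bigcup_{x\in\dom\psi}E_{x,\psi(x)}$.
\begin{itemize}
\item[(i)] $\sum_{x\in\dom\psi}p_x\leq1$.
\item[(ii)] $\m(R\cap E_{x,v})\leq p_x$ for all $x\notin\dom\psi$ and all $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Visit one pair $(x,v)$ at each stage, and each pair infinitely often. Let $R_s$ be the set of strings not discarded before stage $s$. If $(x,v)$ is visited at stage $s$, $\psi(x)$ is still undefined, and
\[
\m[s](R_s\cap E_{x,v})>p_x,
\]
then set $\psi(x)=v$ and discard the strings in $E_{x,v}$.

Defining $\psi(x)$ discards new strings of weight more than $p_x$, and the total weight is at most $1$. This gives (i). If $\m(R\cap E_{x,v})>p_x$, then the displayed inequality holds for all large $s$ because $R\subseteq R_s$, so $\psi(x)$ gets defined. This gives (ii).
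\end{proof}

\subsection{Lower bounds on complexity}

Fix any decidable relation between strings $\sigma,w$ and integers $k$, to be read as ``$\sigma$ \emph{asserts} $\K(w)\geq k$''. Call $\sigma$ \emph{sound} if everything it asserts is true. The implied constants in the next two statements depend only on this relation and on $U$.

\begin{proposition}\label{prop:chaitin}
For all $w$ and $k$, the sound strings that assert $\K(w)\geq k$ have total $\m$-weight $\leq^\times2^{-k}$.
\end{proposition}

\begin{proof}
For each $c\in\N$, apply Lemma~\ref{lem:threshold} with $x$ ranging over the pairs $(w,k)$, with $p_x=2^{2c-k}$, and with $E_{x,v}$ the set of strings asserting $\K(w)\geq k$ (for every $v$). Let $A_c$ be the domain of the resulting function. The sets $A_c$ are uniformly c.e., so by (i),
\[
w\mapsto\sum_{c\in\N}2^{-c-1}\sum_{k:\ (w,k)\in A_c}2^{2c-k}
\]
is a left-c.e.\ discrete semi-measure. Thus there is a constant $b$, independent of $c$, such that $\K(w)\leq k-c+b$ whenever $(w,k)\in A_c$.

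Fix $c>b$. Every pair in $A_c$ is then a false assertion, so all sound strings belong to $R$. If $(w,k)\in A_c$, the weight in question is $0$. Otherwise it is at most $2^{2c-k}$ by (ii).
\end{proof}

\begin{corollary}\label{cor:density}
Let $W$ be a non-empty finite set of strings, $k$ an integer, and $\delta>0$. Let $S$ be a set of sound strings, each of which asserts $\K(w)\geq k$ for at least $\delta|W|$ strings $w\in W$. Then $\m(S)\leq^\times2^{-k}/\delta$.
\end{corollary}

\begin{proof}
Summing Proposition~\ref{prop:chaitin} over $w\in W$ gives $\delta|W|\,\m(S)\leq^\times|W|\,2^{-k}$.
\end{proof}

\subsection{Diagonalization}

The second consequence of the lemma applies to classes whose members avoid the values of partial computable functions.

\begin{proposition}\label{prop:diagonal}
Let $\C$ be a $\Pi^0_1$ class, and let $Q(e,x)$ be a computable function with positive integer values such that $\sum_x1/Q(e,x)=\infty$ for every $e$. Suppose that numbers $G^Y(e,x)$ are computed from $Y\in\cs$ by a truth-table functional, and that for all $Y\in\C$ and all $e,x$,
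\[
G^Y(e,x)<Q(e,x),\qquad\text{and}\qquad G^Y(e,x)\neq\phi_e(x)\ \text{ if $\phi_e(x)$ is defined.}
\]
Then $\C$ is deep.
\end{proposition}

\begin{proof}
Given $e$, effectively split $\N$ into finite intervals $I_0,I_1,\dots$ such that $\sum_{x\in I_n}1/Q(e,x)>2^n$. For $x\in I_n$, put $p_x=2^{-n}/Q(e,x)$, and let $E_{x,v}$ be the set of strings that cover the use of $G(e,x)$ and give it the value $v$. Apply Lemma~\ref{lem:threshold}. By the recursion theorem we may choose $e$ so that $\psi=\phi_e$. The canonical tree $T$ of $\C$ is then contained in $R$.

Given $n$, compute a length $N$ covering the use of $G(e,x)$ for all $x\in I_n$. By (i), some $x\in I_n$ lies outside $\dom\psi$. The sets $R\cap E_{x,v}$ with $v<Q(e,x)$ cover $T_N$, so (ii) gives $\m(T_N)\leq Q(e,x)\,p_x=2^{-n}$. Now apply Lemma~\ref{lem:discrete}.
\end{proof}

\section{Examples of deep $\Pi^0_1$ classes}\label{sec:examples}

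We now prove (A). Several of the classes consist of functions, or sequences of finite sets, whose entries have computably bounded size. We code these in $\cs$ by writing each entry in its own non-empty block of bits, at a computable position. A string \emph{determines} the finitely many entries whose blocks it covers. Throughout, $T$ is the canonical tree of the class under discussion. By Lemma~\ref{lem:discrete}, it suffices to compute from $n$ a length $N$ with $\m(T_N)\leq^\times2^{-n}$.

\subsection{Completions of Peano arithmetic}

\begin{theorem}[Levin \cite{Levin13}, Stephan \cite{Stephan06}; {\cite[Theorem~7.1]{BP16}}]
The consistent completions of $\PA$ form a deep class. So do the total $\{0,1\}$-valued extensions of a universal $\{0,1\}$-valued partial computable function $u$.
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:diagonal} with $Q=2$. The sentence ``$\phi_e(x)$ halts with value $0$'' is provable in $\PA$ if $\phi_e(x)=0$ and refutable if $\phi_e(x)=1$. For completions, let $G^Y(e,x)$ be $1$ if $Y$ contains this sentence and $0$ otherwise. For extensions of $u$, universality lets us compute from $e,x$ a position $y$ such that $u(y)=\phi_e(x)$ whenever $\phi_e(x)\in\{0,1\}$. Let $G^Y(e,x)=1-Y(y)$.
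\end{proof}

\subsection{Shift-complex sequences}

\begin{definition}
A sequence $X\in\cs$ is \emph{$(\alpha,c)$-shift complex} if every substring $w$ of $X$ satisfies $\K(w)\geq\alpha|w|-c$.
\end{definition}

\begin{theorem}[{\cite[Theorem~7.4]{BP16}}]
If $\alpha\in(0,1)$ is computable and $c\in\N$, then the $(\alpha,c)$-shift complex sequences form a deep class.
\end{theorem}

\begin{proof}
Fix an integer $r\geq2/\alpha$. Let $\sigma$ assert $\K(w)\geq k$ when $w$ is a substring of $\sigma$ and $k\leq2|w|/r-c$. The members of $T$ are sound. Given $n$, put
\[
\ell_0=1,\qquad\ell_{j+1}=r\ell_j\,(2^{\ell_j}+n)\quad(j<r),\qquad N=\ell_r.
\]
For $\sigma\in T_N$, let $B_j(\sigma)$ be the set of strings obtained by cutting $\sigma$ into consecutive blocks of length $\ell_j$, and write $|B_j(\sigma)|=2^{\eta_j(\sigma)\ell_j}$. Since $\eta_0(\sigma)\leq1$ and $\eta_r(\sigma)=0$, some $j<r$ satisfies
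\[
\eta_j(\sigma)-\eta_{j+1}(\sigma)\leq1/r.
\]
For $j<r$ and non-empty $B\subseteq\{0,1\}^{\ell_j}$, let $S_{j,B}$ consist of the $\sigma\in T_N$ that satisfy this inequality and have $B_j(\sigma)=B$. These sets cover $T_N$.

Fix $j$ and $B$, let $L=\ell_{j+1}$, and let $W$ be the set of all concatenations of $L/\ell_j$ members of $B$. For $\sigma\in S_{j,B}$ we have $B_{j+1}(\sigma)\subseteq W$ and $|W|=2^{\eta_j(\sigma)L}$, so
\[
|B_{j+1}(\sigma)|=2^{\eta_{j+1}(\sigma)L}\geq2^{-L/r}|W|.
\]
Corollary~\ref{cor:density}, with $\delta=2^{-L/r}$ and $k=2L/r-c$, now gives
\[
\m(S_{j,B})\leq^\times2^{-L/r}\leq2^{-2^{\ell_j}}\,2^{-n}.
\]
There are $r$ choices of $j$, and for each at most $2^{2^{\ell_j}}$ choices of $B$. Hence $\m(T_N)\leq^\times2^{-n}$.
\end{proof}

\subsection{Diagonally non-computable functions}

As in \cite{BP16}, let $J$ be a partial computable function for which there is a total computable $h$ with $J(h(e,x))=\phi_e(x)$ and $|h(e,x)|\leq|x|+c_e$. Here $|x|$ is the binary length of $x$, and $c_e$ depends only on $e$.

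\begin{definition}
For a computable order function $q\geq1$, the class $\DNC_q$ consists of the total functions $g$ such that, for all $y$, we have $g(y)<q(y)$, and $g(y)\neq J(y)$ if $J(y)$ is defined.
\end{definition}

\begin{theorem}[{\cite[Theorem~7.6(ii)]{BP16}}]
If $\sum_y1/q(y)=\infty$, then $\DNC_q$ is deep.
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:diagonal} with $Q(e,x)=q(h(e,x))$ and $G^Y(e,x)=g(h(e,x))$, where $g$ is the function coded by $Y$. Only the divergence needs checking. With $a=2^{c_e+1}$ we have $h(e,x)\leq a(x+1)$. Since $q$ is non-decreasing,
\[
\sum_x\frac1{Q(e,x)}\geq\sum_x\frac1{q(a(x+1))}\geq\frac1a\sum_{y\geq a}\frac1{q(y)}=\infty.\qedhere
\]
\end{proof}

\begin{remark}
As noted in \cite{BP16}, divergence is needed. Suppose that $q\geq2$ and the series converges. Choosing the values $g(y)<q(y)$ uniformly and independently then produces a member of $\DNC_q$ with probability at least $\prod_y(1-1/q(y))>0$.
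\end{remark}

\subsection{Large sets of complex strings}

\begin{definition}
For computable $f,\ell,d\colon\N\to\N$, the class $\KK_{f,\ell,d}$ consists of the sequences $(F_1,F_2,\dots)$ in which each $F_i$ is a set of $f(i)$ strings of length $\ell(i)$, all of complexity at least $\ell(i)-d(i)$.
\end{definition}

\begin{theorem}[{\cite[Theorem~7.7]{BP16}}]
If $f(i)/2^{d(i)}$ is unbounded, then $\KK_{f,\ell,d}$ is deep.
\end{theorem}

\begin{proof}
Let $\sigma$ assert $\K(w)\geq\ell(i)-d(i)$ when it determines $F_i$ and $w\in F_i$. The members of $T$ are sound. Given $n$, find $i$ with $f(i)/2^{d(i)}\geq2^n$ and a length $N$ that determines $F_i$. Corollary~\ref{cor:density}, with $W=\{0,1\}^{\ell(i)}$ and $\delta=f(i)2^{-\ell(i)}$, gives $\m(T_N)\leq^\times2^{d(i)}/f(i)\leq2^{-n}$.
\end{proof}

The hypothesis in \cite{BP16} that $\ell$ is increasing was not used.

\subsection{Compression functions}

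\begin{definition}
For $c\in\N$, the class $\CF_c$ consists of the functions $g\colon\str\to\N$ with $g\leq\K+c$ and $\sum_w2^{-g(w)}\leq1$.
\end{definition}

\begin{theorem}[{\cite[Theorem~7.9]{BP16}}]
Every class $\CF_c$ is deep.
\end{theorem}

\begin{proof}
Let $\sigma$ assert $\K(w)\geq k$ when it determines $g(w)$ and $k\leq g(w)-c$. The members of $T$ are sound. Given $n$, let $N$ determine $g$ on $W=\{0,1\}^n$. Since $\sum_w2^{-g(w)}\leq1$, at least half of the $w\in W$ have $g(w)\geq n$. Corollary~\ref{cor:density}, with $\delta=1/2$ and $k=n-c$, gives $\m(T_N)\leq^\times2^{-n}$.
\end{proof}

\subsection{Martingales}

A \emph{martingale} is a non-negative function $d$ on $\str$ with $2d(w)=d(w0)+d(w1)$.

\begin{definition}
For a computable function $g$ and a rational $r>0$, the class $\W_{g,r}$ consists of the dyadic-valued martingales $d$ such that $d(\Lambda)=1$, each value $d(w)$ is coded in $g(|w|)$ bits, and $d(w)>1+r$ whenever $\K(w)<|w|$.
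\end{definition}

\begin{theorem}[{\cite[Theorem~7.11]{BP16}}]
Every class $\W_{g,r}$ is deep.
\end{theorem}

\begin{proof}
Let $\sigma$ assert $\K(w)\geq|w|$ when it determines $d(w)$ and $d(w)\leq1+r$. The members of $T$ are sound. Given $n$, let $N$ determine $d$ on $W=\{0,1\}^n$. The average of $d$ over $W$ is $1$, so $d(w)\leq1+r$ for at least a fraction $\delta=r/(1+r)$ of the $w\in W$. Corollary~\ref{cor:density} with $k=n$ gives $\m(T_N)\leq^\times2^{-n}$.
\end{proof}

\section{Depth and mutual information}\label{sec:info}

\subsection{Definitions}

The \emph{mutual information} of two strings is $\I(\tau:\sigma)=\K(\tau)+\K(\sigma)-\K(\tau,\sigma)$, so that
\[
2^{\I(\tau:\sigma)}=^\times\frac{\m(\tau,\sigma)}{\m(\tau)\,\m(\sigma)}.
\]
For infinite sequences we use Levin's definition (see \cite{Levin13}),
\[
2^{\I(X:Y)}=\sum_{\tau,\sigma}\m^X(\tau)\,\m^Y(\sigma)\,2^{\I(\tau:\sigma)}.
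\]

\subsection{Mutual information with $\Omega$}

The next theorem is (B), with $O(1)$ in place of the error term $O(\log n)$ of \cite[Theorem~9.1]{BP16}. By Lemma~\ref{lem:discrete}, it applies to every deep class.

\begin{theorem}\label{thm:info}
Let $\C$ be a $\Pi^0_1$ class with canonical tree $T$, and let $f$ be a computable function with $\m(T_{f(n)})\leq^\times2^{-n}$. Then for all $Y\in\C$ and all $n$,
\[
\I\bigl(\Omega\uh n:Y\uh f(n)\bigr)\geq n-O(1),
\]
with a constant independent of $Y$ and $n$. Consequently $\I(\Omega:Y)=\infty$.
\end{theorem}

\begin{proof}
Fix an integer $c$ with $\m(T_{f(n)})\leq c2^{-n}$ for all $n$. Given a string $\tau$ of length $n$, search first for $t$ and then for $s$ such that
\[
\Omega[t]\geq0.\tau\qquad\text{and}\qquad\m[t]\bigl(T_{f(n)}[s]\bigr)\leq c2^{-n}.
\]
If both searches halt, put $S_\tau=T_{f(n)}[s]$.

Suppose that $\tau=\Omega\uh n$. The first search halts because $\Omega>0.\tau$, and the second because $T_{f(n)}[s]=T_{f(n)}$ for large $s$. After stage $t$, the total weight added to $\m$ is $\Omega-\Omega[t]\leq2^{-n}$. Hence
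\begin{equation}\label{eq:cover}
T_{f(n)}\subseteq S_\tau\qquad\text{and}\qquad\m(S_\tau)\leq(c+1)2^{-n}.
\end{equation}

For arbitrary $\tau$, define $\nu_\tau$ as follows. It starts at $0$. If $S_\tau$ is found, enumerate the weights $2^{|\tau|}\m(\sigma)/(c+1)$ for $\sigma\in S_\tau$ from below, stopping if their sum is about to exceed $1$. Then $(\tau,\sigma)\mapsto\m(\tau)\nu_\tau(\sigma)$ is a left-c.e.\ discrete semi-measure, so it is $\leq^\times\m(\tau,\sigma)$. For $\tau=\Omega\uh n$, the enumeration is never stopped, by \eqref{eq:cover}. Therefore
\begin{equation}\label{eq:pair}
\m(\Omega\uh n,\sigma)\geq^\times2^n\,\m(\Omega\uh n)\,\m(\sigma)\qquad\text{for all }\sigma\in T_{f(n)},
\end{equation}
which is the first claim.

Finally, $\m^\Omega(\Omega\uh n)$ and $\m^Y(Y\uh f(n))$ are both $\geq^\times n^{-2}$, as these strings are computable from $n$ and the respective oracles. The sum defining $2^{\I(\Omega:Y)}$ thus has a term $\geq^\times2^n/n^4$ for every $n\geq1$, so it is infinite.
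\end{proof}

\begin{remark}
The bound $n-O(1)$ loses nothing, in the sense that it implies the hypothesis on $f$. Indeed, sum \eqref{eq:pair} over $\sigma\in T_{f(n)}$. The marginal $\tau\mapsto\sum_\sigma\m(\tau,\sigma)$ is a left-c.e.\ discrete semi-measure and hence $\leq^\times\m(\tau)$, so we recover $\m(T_{f(n)})\leq^\times2^{-n}$. This is the usual argument that information about a fixed string is unlikely to be generated; see \cite[Section~4.6]{VS16}. Thus the first conclusion of Theorem~\ref{thm:info} characterizes depth. The second does not \cite[Remark~9.2]{BP16}.
\end{remark}

\end{document}
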